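\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wh}{\widehat}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[1]{\Big\langle #1\Big\rangle}

\begin{document}
\title[Failure of nonlinear Alfv\'en damping]
{Failure of Nonlinear Alfv\'en-Wave Damping near Sheared Magnetic Fields
in Two-Dimensional Ideal MHD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the two-dimensional ideal MHD system linearized at a positive monotone
magnetic field $(\beta(y),0)$, phase mixing damps the vertical components of
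the velocity and of the magnetic field at the rate $t^{-1}$. We prove that this
damping does not survive in the nonlinear system. In the periodic channel, for
an open dense set of mean-free profiles $f$, including analytic ones, the
solution with initial velocity $\varepsilon f$ either blows up or exceeds the
bounds of linear size $\varepsilon$ by a factor of order $\varepsilon^{-1/9}$.
For mirror-symmetric data we find an obstruction that holds for all times and
all amplitudes. If the magnetic field stays bounded, the vertical components
and the pressure gradient cannot both decay, at any rate, unless the solution
is the equilibrium. On $\T\times\R$, the equilibrium is the only
mirror-symmetric solution with bounded tangential norms whose vertical
components decay like $t^{-1}$.

\medskip
\noindent\textsc{Keywords.} Ideal MHD; Alfv\'en waves; phase mixing; inviscid damping.

\noindent\textsc{AMS subject classifications.} 35Q35, 35B40, 76W05, 76E25.
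\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and recent studies}
Let $\Omega=\T\times I$, where $\T=\R/2\pi\Z$ and $I$ is $[0,1]$ (the channel)
or $\R$ (the cylinder). The ideal incompressible MHD system on $\Omega$ is
\begin{equation}\label{mhd}
\left\{\begin{aligned}
&\partial_tu+u\cdot\nabla u+\nabla p=B\cdot\nabla B,\\
&\partial_tB+u\cdot\nabla B=B\cdot\nabla u,\\
&\dv u=\dv B=0,\qquad u^y=B^y=0\ \text{ on }\partial\Omega .
\end{aligned}\right.
\end{equation}
Here $u=(u^x,u^y)$ is the velocity, $B=(B^x,B^y)$ is the magnetic field and $p$
is the total pressure. We study \eqref{mhd} near the equilibrium
\[
u_s=0,\qquad B_s=(\beta(y),0),\qquad \beta\ge\beta_0>0,
\]
where $\beta$ is smooth and bounded together with all its derivatives. We set
\[
b=B-B_s,\qquad V=(u^y,b^y).
\]
The linearized system reads
\begin{equation}\label{lin}
\partial_tu-\beta\partial_xb-\beta'b^ye_1+\nabla p=0,\qquad
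\partial_tb-\beta\partial_xu+\beta'u^ye_1=0,\qquad \dv u=\dv b=0.
\end{equation}

Alfv\'en waves travel along the line at height $y$ with speed $\beta(y)$, so
waves on neighbouring lines drift out of phase. This phase mixing is a
classical mechanism for plasma heating \cite{TG,HP}. Tataronis and Grossmann
\cite{TG} predicted that it damps $V$ without any dissipation. Ren and Zhao
\cite{RZ} proved this for \eqref{lin} in the channel when $\beta$ is positive
and strictly monotone, and showed that the horizontal components scatter. The
decay law of phase mixing is
\begin{equation}\label{law}
\|V(t)\|_{L^2}\lesssim(1+t)^{-1}.
\end{equation}
The linear pressure solves $\Delta p=2\beta'\partial_xb^y$, so $\nabla p$ decays
together with $V$.

For the Euler equations near stable monotone shear flows, linear damping
persists in the nonlinear problem for small Gevrey data \cite{BM,IJ,MZ24}. It is
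natural to ask whether the same is true of \eqref{law}. The related results
fall into three groups.

\begin{itemize}
\item \textbf{Linear theory.} Liu, Masmoudi, Zhai and Zhao \cite{LMZZ} proved
damping and depletion for flowing plasmas in strong sheared fields. When the
field has a zero, magnetic islands may form or be destroyed \cite{ZZZ,RWZ}. For
slowly varying monotone flows in a constant field, Li \cite{Li} obtained the
sharp rate $t^{-1}$ and asymptotic completeness.

\item \textbf{Nonlinear ideal theory.} A constant field is globally stable
under small localized perturbations of the whole space \cite{BSS,CL,HXY},
because counter-propagating waves separate. They do not separate when the field
lines are closed. Near Couette flow with a constant field on $\T\times\R$,
Knobel \cite{Kn} proved stability of Gevrey perturbations of size $\varepsilon$
up to times of order $\varepsilon^{-1}$.

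\item \textbf{Dissipative models.} Cai, Han and Zhao \cite{CHZ} proved global
stability of nonvanishing sheared fields, under symmetry assumptions, for
viscous non-resistive fluids. Masmoudi and Zhao \cite{MZ26} found stability
thresholds near the field $(y,0)$ with equal viscosity and resistivity. Their
lower bound comes from a magnetic island at the zero of the field.
\end{itemize}

To our knowledge, the nonlinear counterpart of the Ren--Zhao theorem has been
neither proved nor disproved. We show that it is false. The obstruction
requires no magnetic island and cannot be removed by taking smoother data.

\subsection{Main results}
All solutions are smooth: $(u,b)$ is continuous in time with values in every
$H^s(\Omega)$. We write $\|\cdot\|$ for the $L^2$ norm,
$\langle F\rangle_J=|J|^{-1}\int_JF\,dt$ for the average over a time interval
$J$, and $\wh F_j(y)=\frac1{2\pi}\int_\T Fe^{-ijx}dx$.

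Our first result concerns the channel and needs no symmetry. Put
\[
\mathcal N(t)=\|(u,b)(t)\|_{L^\infty}+\|\partial_x(u,b)(t)\|,\qquad
\varphi(y)=\beta^2(y)-\int_0^1\beta^2 .
\]
For a vector field $f$ and an integer $k\ge1$, define the complex number
\begin{equation}\label{sigma}
\sigma_k(f)=\int_0^1\varphi\,\Big[\big(\wh{f^x}_k\big)^2-\big(\wh{f^y}_k\big)^2\Big]dy .
\end{equation}
The squares in \eqref{sigma} are not squared moduli. We call $f$
\emph{mirror-symmetric} if $f^x$ is odd and $f^y$ is even in $x$.

\begin{theorem}[Generic failure of the linear decay law]\label{thm1}
Let $I=[0,1]$. Let $f$ be a smooth divergence-free field, tangent to
$\partial\Omega$, with $\|f\|=1$, $\wh f_0=0$ and $\sigma_k(f)\ne0$ for some
$k\ge1$. Let $(u,B)$ solve \eqref{mhd} with data $(\varepsilon f,B_s)$, where
$0<\varepsilon<1$. There are $c,C>0$, depending only on $\beta$, $k$ and
$|\sigma_k(f)|$, with the following properties.

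\textup{(i)} Let $K\ge1$ and $C\varepsilon^{-1}\le T\le cK^{-2}\varepsilon^{-4/3}$.
If the solution exists and satisfies $\mathcal N\le K\varepsilon$ on $[0,T]$, then
\begin{equation}\label{alt}
\big\langle\|V\|\big\rangle_{[T/2,T]}\ge c\varepsilon^2
\qquad\text{or}\qquad
\int_0^T\|V\|\,dt\ge\frac{c}{K^2\varepsilon T}.
\end{equation}
If $f$ is mirror-symmetric, this holds for
$C\varepsilon^{-1}\le T\le cK^{-3}\varepsilon^{-2}$, with $cK^{-2}$ as the second
lower bound.

\textup{(ii)} For all sufficiently small $\varepsilon$, either the solution
blows up in finite time or
\begin{equation}\label{infl}
\sup_{t\ge0}\big(\mathcal N(t)+(1+t)\|V(t)\|\big)\ge c\,\varepsilon^{8/9}.
\end{equation}

\textup{(iii)} Let $\alpha>3/4$, or let $\alpha>1/2$ if $f$ is mirror-symmetric.
There is $\gamma=\gamma(\alpha)>0$ such that, for all sufficiently small
$\varepsilon$, either the solution blows up in finite time or
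\[
\sup_{t\ge0}\big(\mathcal N(t)+(1+t)^\alpha\|V(t)\|\big)\ge\varepsilon^{1-\gamma}.
\]
\end{theorem}

\begin{remark}
Suppose that $\beta$ is not constant. Then $\sigma_k$ is a nonzero quadratic
form, continuous on $L^2$. Indeed, if $\wh f_k=(-\psi',ik\psi)$ with $\psi\ne0$
real and supported in $\{\varphi>0\}$, then
$\sigma_k(f)=\int\varphi(\psi'^2+k^2\psi^2)>0$. Hence the condition
$\sigma_k(f)\ne0$ is open and dense among the mean-free fields of any Sobolev,
Gevrey or analytic class. In none of these classes can small data of size
$\varepsilon$ always produce global solutions with
$\mathcal N+(1+t)\|V\|\lesssim\varepsilon$.
\end{remark}

\begin{remark}
The norm $\mathcal N$ contains no derivative across the field lines, so it does
not see the growth of vorticity caused by phase mixing. For \eqref{lin},
$\|\partial_x(u,b)\|$ is bounded because the system commutes with $\partial_x$.
Each Fourier mode of the horizontal components is driven by a pressure of size
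$\|V\|$, so under \eqref{law} it grows at most logarithmically in $L^\infty$.
The power of $\varepsilon$ in \eqref{infl} is thus a nonlinear effect.
\end{remark}

The next two results hold for all times and require no smallness. We call
$(u_{\rm in},B_{\rm in})$ \emph{admissible} if
\begin{equation}\label{adm}
B_{\rm in}\circ X_{\rm in}(a,r)=\beta(r)\,\partial_aX_{\rm in}(a,r)
\end{equation}
for an area-preserving diffeomorphism $X_{\rm in}$ of $\Omega$ that maps each
wall to itself, with $X_{\rm in}-\mathrm{id}$ periodic and in every $H^s$. Such
data are \emph{mirror-symmetric} if $u_{\rm in}$ and $X_{\rm in}-\mathrm{id}$
are. Their wave energy is
\[
E=\frac12\int_\Omega\big(|u_{\rm in}|^2+\beta^2(r)|\partial_aX_{\rm in}-e_1|^2\big).
\]
It vanishes only at the equilibrium $(0,B_s)$.

In the channel, every smooth divergence-free tangent field with
$B^x_{\rm in}>0$ satisfies \eqref{adm} for a suitable profile $\beta$. One uses
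action-angle variables: $2\pi r$ is the area below a field line,
$2\pi/\beta(r)$ is its period, and $a/\beta(r)$ is the travel time from $x=0$.
If $B^x_{\rm in}$ is even and $B^y_{\rm in}$ is odd in $x$, then
$X_{\rm in}-\mathrm{id}$ is mirror-symmetric. Since $\beta$ is arbitrary, the
next theorem covers every smooth symmetric datum with $B^x_{\rm in}>0$.

\begin{theorem}[No damping at any rate]\label{thm2}
Let $I=[0,1]$, and consider a solution with admissible mirror-symmetric data
and $E>0$. There are $c,C>0$, depending only on $\beta$, such that
\begin{equation}\label{press}
\big\langle\|V\|^2+M\|\partial_xp\|_{L^1}\big\rangle_J\ge cE
\end{equation}
whenever $\|B\|_{L^\infty}\le M$ on $J$ and $|J|\ge CM(1+E^{-1/2})$. In
particular, if the solution is global and $B$ is bounded, then $\|V(t)\|$ and
$\|\nabla p(t)\|$ cannot both tend to zero.
\end{theorem}

On the cylinder the pressure can be removed from the conclusion.

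\begin{theorem}[Rigidity on the cylinder]\label{thm3}
Let $I=\R$, and consider a global solution with admissible mirror-symmetric data
such that
\begin{equation}\label{tang}
\sup_{t\ge0}\big(\|(u,b)\|_{L^\infty}+\|\partial_x^2(u,b)\|+\|B\cdot\nabla(u,b)\|\big)<\infty .
\end{equation}

\textup{(i)} If $\langle\|V\|^2\rangle_{[0,T]}\to0$ as $T\to\infty$, then all the
wave energy escapes to $|y|=\infty$: for every $R$,
\[
\big\langle\|(u,b)\|^2_{L^2(|y|<R)}\big\rangle_{[0,T]}\to0 .
\]

\textup{(ii)} If $\|V(t)\|=O(t^{-\alpha})$ for some $\alpha>9/10$, then
$(u,B)\equiv(0,B_s)$.
\end{theorem}

\begin{remark}
We do not prove that solutions are global, and we do not decide whether the
damping is lost through blow-up, through growth of the tangential norms, or
through a persistent vertical field. The formal computation below points to a
static vertical magnetic field of size $\varepsilon^2$. In the channel, slow
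decay of $V$ with a non-decaying pressure is not excluded. We do not claim that
the exponents $8/9$, $3/4$, $1/2$ and $9/10$ are optimal.
\end{remark}

\subsection{Strategy of the proofs}\label{strategy}
The following formal computation is only a guide.

\medskip\noindent\textbf{The obstruction.}
In Lagrangian coordinates each field line is a vibrating string, and the
strings interact only through the pressure. Consider a standing wave with
horizontal displacement $A(r)\sin a\cos(\beta(r)t)$. On average, this motion
gathers particles near the nodes. To keep the density uniform, the fluid must
add the static displacement $\frac14A^2\sin2a$. Holding that displacement
against magnetic tension requires the static pressure
\[
p\approx\tfrac12\beta^2A^2\cos2x .
\]
Phase mixing does not remove this term, since the phases of the two
counter-propagating waves cancel in it. It is an incompressible form of the
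ponderomotive effect of Alfv\'en waves, which is well known in compressible
plasmas \cite{Ra,MDH}.

If $V$ were damped, the field lines would be flat and $p$ could not depend on
$y$. Then $\beta^2A^2$ would be constant, and its integral against $\varphi$
would vanish. But this integral is an invariant of the linear flow, and up to a
constant factor it equals $\varepsilon^2\sigma_1(f)$.

\medskip\noindent\textbf{An almost conserved quantity.}
For Theorem~\ref{thm1} we construct a nonlinear version $\mathcal S$ of this
invariant. Lagrangian coordinates remove the transport terms. Two quadratic
corrections then cancel the linear pressure exactly; corrected energies of this
kind are familiar in the study of MHD Couette flow \cite{Do,LWZ}.
Incompressibility makes the time average of $\mathcal S$ small unless $V$ is of
size $\varepsilon^2$.

\medskip\noindent\textbf{The node identity.}
Under mirror symmetry, $x=0$ is a node of every string for all time. There
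incompressibility becomes an exact identity with a sign. The classical
multiplier for the boundary observability of a string \cite{Lio} bounds the
energy of each line by its strain at the node. Together these give
Theorem~\ref{thm2}. On the cylinder, a square-integrable pressure that is
independent of $y$ must vanish. A quantitative form of this fact gives
Theorem~\ref{thm3}.

\subsection{Organization of the paper}
Section~\ref{sec2} collects the Lagrangian identities and the pressure
estimates. Sections~\ref{sec3}, \ref{sec4} and \ref{sec5} prove
Theorems~\ref{thm1}, \ref{thm2} and \ref{thm3}.

\subsection*{Notation}
The relations $F\lesssim G$ and $F=O(G)$ mean $|F|\le CG$. The constant depends
only on $\beta$ in Sections~\ref{sec2} and~\ref{sec4}, and on $\beta$ and $k$ in
Section~\ref{sec3}. In Section~\ref{sec5} it may also depend on $E$ and on the
bound \eqref{tang}. Subscripts $t,a,r$ denote derivatives. In Lagrangian
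formulas, $\beta$ and $\varphi$ are evaluated at $r$, and Fourier coefficients
are taken in $a$.

\section{Preliminary lemmas}\label{sec2}

Consider a solution with admissible data. Let $X$ solve $X_t=u\circ X$ with
$X(0)=X_{\rm in}$, and write
\[
X(t,a,r)=(a+\xi,\ r+\eta),\qquad g=(\partial_xp)\circ X .
\]
The map $X(t)$ preserves area:
\begin{equation}\label{det}
(1+\xi_a)(1+\eta_r)-\xi_r\eta_a=1 .
\end{equation}
Both $B\circ X$ and $\beta X_a$ solve $Y_t=(\nabla u\circ X)Y$, and they agree at
$t=0$. This gives the classical Lagrangian form of ideal MHD \cite{Ne}:
\begin{gather}
u\circ X=(\xi_t,\eta_t),\qquad B\circ X=\beta\,(1+\xi_a,\eta_a),\label{frozen}\\
\xi_{tt}-\beta^2\xi_{aa}=-g,\qquad
\eta_{tt}-\beta^2\eta_{aa}=-(\partial_yp)\circ X.\label{string}
\end{gather}
In particular,
\begin{equation}\label{bx}
b^x\circ X=\beta(r)\xi_a+\beta(r)-\beta(r+\eta).
\end{equation}
The horizontal and total energy densities are
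\[
e^h=\tfrac12(\xi_t^2+\beta^2\xi_a^2),\qquad e=e^h+\tfrac12|V\circ X|^2 .
\]

\begin{lemma}\label{lagr}
\textup{(a)} For every $t$ and $r$ we have $\sup_a|\eta|\le\int_\T|\eta_a|\,da$.
Hence
\begin{equation}\label{eta}
\|\eta\|+\|\eta(t,0,\cdot)\|_{L^2(I)}\lesssim\|V\|,\qquad
\|\eta\|_{L^\infty}\lesssim\|b^y\|_{L^\infty}.
\end{equation}
\textup{(b)} For every $r$, the integral
$\int_\T\big(\xi_t(1+\xi_a)+\eta_t\eta_a\big)da$ is conserved.

\noindent\textup{(c)} We have $\int_\Omega e=E$ for all $t$. For every bounded
Lipschitz function $\chi(r)$,
\begin{equation}\label{flux}
\Big|\frac d{dt}\int_\Omega\chi e\Big|\lesssim
\|\chi'\|_{L^\infty}\|(u,B)\|_{L^\infty}\|p\|\,\|V\| .
\end{equation}
\end{lemma}

\begin{proof}
(a) By an integration by parts and \eqref{det},
\[
\partial_r\int_\T\eta(1+\xi_a)\,da
=\int_\T\big(\eta_r(1+\xi_a)-\eta_a\xi_r\big)da=-\int_\T\xi_a\,da=0 .
\]
The integral on the left vanishes at $r=0$ in the channel and as $r\to\infty$ on
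the cylinder, so it is zero. It equals $\oint(y-r)\,dx$ over the field line
$X(t,\T\times\{r\})$, a simple closed curve winding once around $\Omega$. If
this curve missed the line $y=r$, Green's formula would make the integral equal
to plus or minus the area between the two. Hence $\eta(t,\cdot,r)$ has a zero.
The bounds follow, since $\beta\eta_a=b^y\circ X$.

(b) By \eqref{string},
$\partial_t(X_t\cdot X_a)=\partial_a\big(\frac12|X_t|^2+\frac12\beta^2|X_a|^2-p\circ X\big)$.

(c) Define $\rho$ by $\rho\circ X=r$. By \eqref{det} and \eqref{frozen},
$\nabla\rho=(-B^y,B^x)/\beta(\rho)$. From \eqref{string} we get
\[
\frac d{dt}\int_\Omega\chi e=-\int_\Omega\chi(\rho)\,u\cdot\nabla p
=\int_\Omega p\,\chi'(\rho)\,\frac{B^xu^y-b^yu^x}{\beta(\rho)} .
\]
This proves \eqref{flux}, and $\chi=1$ gives the conservation of energy.
\end{proof}

By (a), (c) and \eqref{bx},
\begin{equation}\label{L2}
\|(u,b)\|+\|(\xi_t,\xi_a)\|\lesssim E^{1/2}.
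\end{equation}

Next we estimate the pressure. Set
\[
N=u\otimes u-b\otimes b,\qquad
\Pi=N-\beta(b\otimes e_1+e_1\otimes b)=u\otimes u-B\otimes B+\beta^2e_1\otimes e_1 .
\]
The momentum equation is $\partial_tu+\dv\Pi+\nabla p=0$. Its vertical component
reads
\begin{equation}\label{vert}
\partial_yp=-\partial_tu^y-\partial_x\Pi^{xy}-\partial_y\Pi^{yy},\qquad
|\Pi^{xy}|+|\Pi^{yy}|\lesssim\big(1+\|(u,b)\|_{L^\infty}\big)|V| .
\end{equation}

\begin{lemma}\label{pressure}
We have $p=p^L+p^N$, where $\Delta p^L=2\beta'\partial_xb^y$,
$\partial_yp^L=0$ on $\partial\Omega$, and
\begin{gather*}
\|\nabla p^L\|\lesssim\|V\|,\\
\|\nabla p^N\|\lesssim\|\partial_xN\|+\|\partial_yN^{yy}\|
\lesssim\|(u,b)\|_{L^\infty}\|\partial_x(u,b)\| .
\end{gather*}
On the cylinder we may take $p=\sum_{i,j}R_iR_j\Pi^{ij}$, where $R_i$ are the
Riesz transforms.
\end{lemma}

\begin{proof}
Let $Q$ be the orthogonal projection onto gradients. Then
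\[
\nabla p=Q(\beta\partial_xb+\beta'b^ye_1)-Q\dv N=:\nabla p^L+\nabla p^N .
\]
The first term solves the stated Neumann problem, and its bound is the energy
estimate. On the cylinder, $p^N=\sum R_iR_jN^{ij}$. In the channel the same
formula holds on the doubled torus after we extend $N^{xx},N^{yy}$ evenly and
$N^{xy}$ oddly, because $N^{xy}=0$ on the walls. Every entry except $N^{yy}$
comes with a symbol containing the horizontal frequency as a factor. Plancherel's
identity therefore gives the first bound on $\nabla p^N$. The second follows
from $\partial_yN^{yy}=-2u^y\partial_xu^x+2b^y\partial_xb^x$.
\end{proof}

The last lemma compares Lagrangian and Eulerian quantities. It uses no bound on
$X_r$, which is large because of phase mixing.

\begin{lemma}\label{comp}
Let $I=[0,1]$ and $\|(\xi,\eta,\xi_a,\eta_a)\|_{L^\infty}\le\delta$. Then, for
$F\in H^1(\Omega)$ and $j\ne0$,
\[
\|F\circ X-F\|\lesssim\delta\|\nabla F\|,\qquad
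\|\wh g_j-ij\wh p_j\|\lesssim|j|\,\delta\|\nabla p\| .
\]
\end{lemma}

\begin{proof}
Extend $F$ evenly to the doubled torus, and let $H$ be the maximal function of
$|\nabla F|$. Then $\|H\|\lesssim\|\nabla F\|$, and
$|F(P)-F(P')|\lesssim|P-P'|\,(H(P)+H(P'))$ for $P,P'$ outside a null set
\cite{Ha}. Since $X$ preserves area, the first bound follows. For the second,
write
\[
g=\partial_a(p\circ X)-\xi_a\,g-\eta_a\,(\partial_yp)\circ X,
\]
take the $j$th coefficient, and apply the first bound to $p$.
\end{proof}

\section{The proof of Theorem~\ref{thm1}}\label{sec3}

Here $X_{\rm in}=\mathrm{id}$ and $E=\varepsilon^2/2$. Until
Section~\ref{concl} we assume that $T\ge\varepsilon^{-1}$, that
$\mathcal N\le K\varepsilon$ on $[0,T]$, and that the number $\delta$ in
\eqref{delta} below is at most $1$. We write $J=[T/2,T]$.

\subsection{Bounds for the displacement}
By \eqref{frozen}, \eqref{bx} and \eqref{eta},
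$\|(\eta,\eta_a,\xi_a)\|_{L^\infty}\lesssim K\varepsilon$. It remains to bound
the mean $\wh\xi_0$. The invariant of Lemma~\ref{lagr}(b) is zero because
$\wh f_0=0$. Hence
\[
|\partial_t\wh\xi_0|=\frac1{2\pi}\Big|\int_\T(\xi_t\xi_a+\eta_t\eta_a)\,da\Big|
\lesssim K^2\varepsilon^2 .
\]
If $f$ is mirror-symmetric, then $\xi$ is odd in $a$ by uniqueness, and
$\wh\xi_0=0$. Thus, with $C_0=C_0(\beta)\ge1$, on $[0,T]$ we have
\begin{equation}\label{delta}
\|(\xi,\eta,\xi_a,\eta_a)\|_{L^\infty}\le\delta:=
\begin{cases}
C_0K^2\varepsilon^2T&\text{in general},\\
C_0K\varepsilon&\text{if $f$ is mirror-symmetric}.
\end{cases}
\end{equation}
In both cases $K\varepsilon\le\delta\le1$. By \eqref{L2} and
Lemma~\ref{pressure},
\begin{equation}\label{basic}
\|(u,b)\|\lesssim\varepsilon,\qquad
\|\nabla p^N\|\lesssim K^2\varepsilon^2,\qquad
\|\nabla p\|\lesssim\|V\|+K^2\varepsilon^2 .
\end{equation}
Finally, \eqref{string} gives, for every $j\in\Z$,
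\begin{equation}\label{modes}
\partial_t^2\wh\xi_j+j^2\beta^2\wh\xi_j=-\wh g_j .
\end{equation}

\subsection{An almost conserved quantity}
We use the abbreviations
\[
z=\wh\xi_k,\qquad v=\wh{u^y}_k,\qquad h=\wh{b^y}_k,\qquad m=2\beta'h .
\]
Let $G=(k^2-\partial_y^2)^{-1}$ with Neumann conditions. This operator is
bounded on $L^2(0,1)$ and symmetric for the bilinear pairing. By
Lemma~\ref{pressure}, $\wh{p^L}_k=-ikGm$. Define
\begin{equation}\label{S}
\mathcal S(t)=\int_0^1\varphi\,(z_t^2+k^2\beta^2z^2)\,dr
-\int_0^1\varphi\,(v^2-h^2)\,dy-\int_0^1m\,Gm\,dy .
\end{equation}
At $t=0$ we have $z=h=0$, so $\mathcal S(0)=\varepsilon^2\sigma_k(f)$.

\begin{proposition}\label{conserved}
On $[0,T]$,
\[
|\mathcal S'(t)|\lesssim(K^2\varepsilon^2+\varepsilon\delta)\|V\|+K^2\varepsilon^3\delta .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1. The horizontal part.}
By \eqref{modes} and Lemma~\ref{comp},
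\[
\frac d{dt}\int\varphi\,(z_t^2+k^2\beta^2z^2)=-2\int\varphi z_t\wh g_k
=-2ik\int\varphi z_t\wh p_k+O(\varepsilon\delta\|\nabla p\|).
\]
Let $\Psi(x,y)=\varphi(y)\wh p_k(y)e^{-ikx}$, so that
$\|\nabla\Psi\|\lesssim\|\nabla p\|$. Using Lemma~\ref{comp} to replace $\Psi$
by $\Psi\circ X$, and then changing variables, we find
\[
\int\varphi z_t\wh p_k=\frac1{2\pi}\int_\Omega(u^x\circ X)\,\Psi
=\int\varphi\,\wh{u^x}_k\,\wh p_k+O(\varepsilon\delta\|\nabla p\|).
\]
Now $ik\wh{u^x}_k=-\partial_yv$, and $v$ vanishes on the walls. Therefore
\begin{equation}\label{s1}
\frac d{dt}\int\varphi\,(z_t^2+k^2\beta^2z^2)
=-2\int\varphi\,v\,\partial_y\wh p_k-2\int\varphi'v\,\wh p_k
+O(\varepsilon\delta\|\nabla p\|).
\end{equation}

\textbf{Step 2. The corrections.}
The vertical components of \eqref{mhd} are
\begin{align*}
\partial_tu^y&=\beta\partial_xb^y-\partial_yp-\partial_xN^{xy}-\partial_yN^{yy},\\
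\partial_tb^y&=\beta\partial_xu^y+\partial_x(b^xu^y-u^xb^y).
\end{align*}
Taking the $k$th coefficient gives, with errors measured in $L^2(0,1)$,
\[
v_t=ik\beta h-\partial_y\wh p_k+O(K^2\varepsilon^2),\qquad
h_t=ik\beta v+O(K\varepsilon^2).
\]
The coupling terms cancel in the derivative of $v^2-h^2$, so
\begin{equation}\label{s2}
\frac d{dt}\int\varphi\,(v^2-h^2)
=-2\int\varphi\,v\,\partial_y\wh p_k+O(K^2\varepsilon^2\|V\|).
\end{equation}
Since $\varphi'=2\beta\beta'$, we also have
$m_t=ik\varphi'v+O(K\varepsilon^2)$. Hence
\begin{equation}\label{s3}
\begin{aligned}
\frac d{dt}\int m\,Gm&=2\int\varphi'v\,ikGm+O(K\varepsilon^2\|V\|)\\
&=-2\int\varphi'v\,\wh p_k+O(K^2\varepsilon^2\|V\|),
\end{aligned}
\end{equation}
where we used $\|\wh{p^N}_k\|\lesssim K^2\varepsilon^2$. Subtract \eqref{s2} and
\eqref{s3} from \eqref{s1} and apply \eqref{basic}.
\end{proof}

\subsection{The incompressibility constraint}

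\begin{proposition}\label{constraint}
We have
\[
|\langle\mathcal S\rangle_J|\lesssim\mathcal R:=
\big\langle\|V\|\big\rangle_J+\delta^3+K^2\varepsilon^2\delta+\frac\varepsilon T .
\]
\end{proposition}

\begin{proof}
All averages are over $J$. By \eqref{basic},
$\delta\langle\|\nabla p\|\rangle\lesssim\mathcal R$.

\textbf{Step 1. The mean pressure.}
The function $\Phi(y)=\int_0^y\varphi$ vanishes at $y=0$ and $y=1$. By
\eqref{vert},
\[
\int\varphi\,\wh p_{2k}=-\int\Phi\,\partial_y\wh p_{2k}
=\frac d{dt}\int\Phi\,\wh{u^y}_{2k}+2ik\int\Phi\,\wh{\Pi^{xy}}_{2k}
-\int\varphi\,\wh{\Pi^{yy}}_{2k}.
\]
The first term averages to $O(\varepsilon/T)$ and the other two are $O(\|V\|)$.
Hence $\langle\int\varphi\,\wh p_{2k}\rangle=O(\mathcal R)$.

\textbf{Step 2. The mean displacement.}
Multiply \eqref{modes} with $j=2k$ by $\varphi$, integrate and average. By
Lemma~\ref{comp} and Step~1,
\[
4k^2\av{\int\varphi\beta^2\wh\xi_{2k}}
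=-2ik\av{\int\varphi\,\wh p_{2k}}+O(\mathcal R)=O(\mathcal R).
\]

\textbf{Step 3. Conservation of area.}
The function $\Theta(x,y)=\varphi(y)\beta^2(y)e^{-2ikx}$ has zero integral, and
so does $\Theta\circ X$. By Taylor's formula,
\[
\Theta\circ X=\varphi(r)\beta^2(r)e^{-2ika}\big(1-2ik\xi-2k^2\xi^2\big)
+O(|\eta|+|\xi|^3).
\]
Integrating and using \eqref{eta}, we obtain
\[
\int\varphi\beta^2\Big(i\,\wh\xi_{2k}+k\,\wh{(\xi^2)}_{2k}\Big)dr
=O(\|V\|+\delta^3).
\]
Together with Step~2, this gives
\begin{equation}\label{c1}
\av{\int\varphi\beta^2\sum_{j+l=2k}\wh\xi_j\wh\xi_l}=O(\mathcal R).
\end{equation}

\textbf{Step 4. Removal of the oscillating terms.}
By \eqref{modes},
\[
(j^2-l^2)\beta^2\wh\xi_j\wh\xi_l
=\partial_t\big(\wh\xi_j\,\partial_t\wh\xi_l-\wh\xi_l\,\partial_t\wh\xi_j\big)
+\wh\xi_j\wh g_l-\wh\xi_l\wh g_j .
\]
If $j+l=2k$ and $j\ne l$, then $|j^2-l^2|\ge4$. By the Cauchy--Schwarz and
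Parseval inequalities, all these terms together contribute to \eqref{c1} at most
a constant times
\[
\frac1T\sup_J\|\xi\|\,\|\xi_t\|+\big\langle\|\xi\|\,\|g\|\big\rangle
\lesssim\frac{\delta\varepsilon}T+\delta\big\langle\|\nabla p\|\big\rangle
\lesssim\mathcal R .
\]
Only $j=l=k$ remains, so $\langle\int\varphi\beta^2z^2\rangle=O(\mathcal R)$.
Equation \eqref{modes} also gives
\[
z_t^2+k^2\beta^2z^2=2k^2\beta^2z^2+\partial_t(zz_t)+z\,\wh g_k ,
\]
and the last two terms are estimated as above. Hence the first integral in
\eqref{S} has average $O(\mathcal R)$. The other two integrals are
$O(\|V\|^2)=O(\|V\|)$.
\end{proof}

\subsection{Conclusion}\label{concl}
We have
$|\mathcal S(0)|\le|\langle\mathcal S\rangle_J|+\int_0^T|\mathcal S'|\,dt$.
Propositions~\ref{conserved} and~\ref{constraint}, together with
$\varepsilon T\ge1$, give
\begin{equation}\label{master}
\varepsilon^2|\sigma_k(f)|\lesssim\big\langle\|V\|\big\rangle_J
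+(K^2\varepsilon^2+\varepsilon\delta)\int_0^T\|V\|\,dt
+\frac\varepsilon T+\delta^3+K^2\varepsilon^3\delta T .
\end{equation}

\emph{Proof of (i).} In the general case,
$\delta\le C_0c\,\varepsilon^{2/3}$ and
$K^2\varepsilon^3\delta T\le\varepsilon\delta^2\le\delta^3$. If $c$ is small and
$C$ is large, then $\delta\le1$, and the last three terms of \eqref{master} are
absorbed by its left side. The coefficient of the integral is
$O(K^2\varepsilon^3T)$. After decreasing $c$, we obtain \eqref{alt}.

In the mirror-symmetric case, the range of $T$ forces $K^3\varepsilon\le c$, so
again $\delta\le1$. Moreover
\[
\delta^3+K^2\varepsilon^3\delta T\lesssim K^3\varepsilon^4T\le c\varepsilon^2,
\]
and the coefficient of the integral is $O(K^2\varepsilon^2)$. This proves (i).

\emph{Proof of (ii).} Let $c,C$ be the constants of (i). Suppose that the
solution is global and that the supremum in \eqref{infl} is at most
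$K\varepsilon$, where $K=c_1\varepsilon^{-1/9}$. Take $T=C_1K/\varepsilon$, with
$C_1>\max\{C,2/c\}$ and $C_1c_1^3\le c$. For small $\varepsilon$, we have
$K\ge1$ and $T$ lies in the range of (i). However,
\[
\big\langle\|V\|\big\rangle_J\le\frac{2\varepsilon^2}{C_1}<c\varepsilon^2,\qquad
K^2\varepsilon T\int_0^T\|V\|\,dt\le C_1K^4\varepsilon\log(1+T)\longrightarrow0
\]
as $\varepsilon\to0$. This contradicts \eqref{alt}. Replacing $c$ by
$\min\{c,c_1\}$ gives (ii).

\emph{Proof of (iii).} We may assume $\alpha<1$. Suppose that the solution is
global and that the supremum is at most $K\varepsilon$, where
$K=\varepsilon^{-\gamma}$. Take $T=C_1(K/\varepsilon)^{1/\alpha}$ with $C_1$
large. Then $\langle\|V\|\rangle_J<c\varepsilon^2$ and
$\int_0^T\|V\|\,dt\le K\varepsilon(1+T)^{1-\alpha}/(1-\alpha)$. We contradict
(i) for small $\varepsilon$ if
\[
K^2\varepsilon^{4/3}T\to0\qquad\text{and}\qquad K^3\varepsilon^2T^{2-\alpha}\to0 .
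\]
For $\gamma=0$ the powers of $\varepsilon$ here are $\frac43-\frac1\alpha$ and
$3-\frac2\alpha$. Both are positive when $\alpha>3/4$, and they remain positive
for small $\gamma>0$. In the mirror-symmetric case we need
$K^3\varepsilon^2T\to0$ and $K^3\varepsilon T^{1-\alpha}\to0$. For $\gamma=0$
both powers equal $2-\frac1\alpha$, which is positive when $\alpha>1/2$.
\hfill$\square$

\section{The proof of Theorem~\ref{thm2}}\label{sec4}

By uniqueness, mirror symmetry persists in time. Thus $\xi$ is odd and $\eta$ is
even in $a$, and $\xi$ vanishes at $a=0$ and $a=\pi$. The next estimate holds in
both geometries.

\begin{proposition}\label{node}
Consider a solution with admissible mirror-symmetric data and
$\|B\|_{L^\infty}\le M$ on $J$. Let $\chi(r)\ge0$ be Lipschitz with compact
support in $I$; in the channel it need not vanish at the walls. Then
\[
\av{\int_\Omega\chi e^h}_J\lesssim M\Big(
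\big\langle\|\chi g\|_{L^1}\big\rangle_J
+\|\chi'\|\,\big\langle\|V\|\big\rangle_J
+\frac{\|\chi\|E^{1/2}+\|\chi\|_{L^\infty}E}{|J|}\Big).
\]
\end{proposition}

\begin{proof}
Let $\Lambda=M/\beta_0$. By \eqref{frozen}, $|1+\xi_a|\le\Lambda$. Since
$1+\xi_a$ has mean one, $\Lambda\ge1$ and $|\xi_a|\le2\Lambda$. Let
\[
\mu(t,r)=\xi_a(t,0,r),\qquad \eta^0(t,r)=\eta(t,0,r).
\]

\textbf{Step 1. Incompressibility at the node.}
At $a=0$ we have $\xi_r=0$, so \eqref{det} becomes
$(1+\mu)(1+\eta^0_r)=1$. The map $r\mapsto r+\eta^0$ is a diffeomorphism of $I$
that preserves its ends, so both factors are positive. Consequently
\begin{equation}\label{n1}
\frac{\mu^2}{1+\mu}=\mu+\eta^0_r,\qquad\text{and hence}\qquad
\mu^2\le\Lambda\,(\mu+\eta^0_r).
\end{equation}

\textbf{Step 2. Two multipliers.}
Let $w(a)=1-a/\pi$. Multiply the first equation of \eqref{string} by $w$ and
integrate over $(0,\pi)$. Since $\int_0^\pi\xi_a\,da=0$, we get
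\begin{equation}\label{n2}
\beta^2\mu=-\partial_t\int_0^\pi w\xi_t\,da-\int_0^\pi wg\,da .
\end{equation}
The same equation gives $\partial_t(\xi_t\xi_a)-\partial_ae^h=-\xi_ag$. We
multiply this by $w$, integrate, and use $e^h=\frac12\beta^2\mu^2$ at $a=0$:
\begin{equation}\label{n3}
\frac2\pi\int_0^\pi e^h\,da=\beta^2\mu^2
+2\partial_t\int_0^\pi w\xi_t\xi_a\,da+2\int_0^\pi w\xi_ag\,da .
\end{equation}

\textbf{Step 3. Averaging.}
Combining \eqref{n1}--\eqref{n3} yields
\[
\frac2{\pi\beta^2}\int_0^\pi e^h\,da\le\Lambda\eta^0_r
+\frac1{\beta^2}\,\partial_t\int_0^\pi w\xi_t(2\xi_a-\Lambda)\,da
+\frac1{\beta^2}\int_0^\pi w(2\xi_a-\Lambda)g\,da .
\]
Multiply by $\chi$, integrate in $r$ and average over $J$. Since $\eta^0$
vanishes on the walls, \eqref{eta} gives
\[
\Big|\int_I\chi\eta^0_r\,dr\Big|=\Big|\int_I\chi'\eta^0\,dr\Big|
\lesssim\|\chi'\|\,\|V\| .
\]
By \eqref{L2}, the time derivative contributes at most a constant times
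$\Lambda(\|\chi\|E^{1/2}+\|\chi\|_{L^\infty}E)/|J|$. The last term is
$O(\Lambda\|\chi g\|_{L^1})$. Since $e^h$ is even in $a$, the proof is complete.
\end{proof}

In the channel we take $\chi=1$. Since $X$ preserves area,
$\|g\|_{L^1}=\|\partial_xp\|_{L^1}$. Therefore
\[
E=\av{\int_\Omega e^h+\frac12\|V\|^2}_J
\lesssim\big\langle\|V\|^2+M\|\partial_xp\|_{L^1}\big\rangle_J
+\frac{M(E^{1/2}+E)}{|J|}.
\]
If $|J|\ge CM(1+E^{-1/2})$ with $C$ large, the last term is absorbed by the left
side. This proves \eqref{press} and Theorem~\ref{thm2}. \hfill$\square$

\section{The proof of Theorem~\ref{thm3}}\label{sec5}

\subsection{Local decay of the pressure}
We normalize $p=\sum R_iR_j\Pi^{ij}$ and claim that
\begin{equation}\label{preg}
\sup_{t\ge0}\big(\|p\|_{H^1}+\|\partial_x^2p\|+\|\partial_tp\|_{H^{-1}}\big)\lesssim1 .
\end{equation}
By \eqref{L2} and \eqref{tang}, $(u,b)$ and its first two $x$-derivatives are
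bounded in $L^2$. The inequality
$\|\partial_xF\|_{L^4}^2\lesssim\|F\|_{L^\infty}\|\partial_x^2F\|$ shows that
$\Pi$ and $\partial_x^2\Pi$ are bounded in $L^2$. With Lemma~\ref{pressure},
this gives the first two bounds in \eqref{preg}.

For the third, let $D_t=\partial_t+u\cdot\nabla$ and $W=u\otimes u-B\otimes B$.
Then
\[
\partial_t\Pi=D_tW-\partial_x(u^xW)-\partial_y(u^yW).
\]
The fields $D_tu=B\cdot\nabla b+\beta'b^ye_1-\nabla p$ and $D_tB=B\cdot\nabla u$
are bounded in $L^2$, and $u,B$ are bounded in $L^\infty$. Hence $\partial_t\Pi$
is bounded in $H^{-1}$, and so is $\partial_tp$.

\begin{lemma}\label{local}
For integers $n\ge1$ let $v_n^2=\int_{n-1}^{n+2}\|V\|^2dt$. Then, for $R\ge1$,
\[
\int_n^{n+1}\|\partial_xp\|_{L^1(|y|<R)}\,dt\lesssim R^{3/4}v_n^{1/12}.
\]
\end{lemma}

\begin{proof}
Fix $\theta\in C_c^\infty(-1,2)$ equal to $1$ on $[0,1]$, and let
$q=\theta(t-n)p$. Let $\widetilde q(\tau,j,\zeta)$ be its Fourier transform in
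$(t,x,y)$. Put $\kappa^2=1+j^2+\zeta^2$ and $Z^2=\kappa^2+\tau^2$. Since
$Z\le2\kappa^2+\tau^2\kappa^{-2}$, the bounds \eqref{preg} and the identity
\eqref{vert} give, respectively,
\[
\|Z^{1/2}\widetilde q\|\lesssim1,\qquad \|\zeta Z^{-1}\widetilde q\|\lesssim v_n .
\]
Let $\lambda,L>0$, and split the frequencies of $q$ into three sets.
\begin{itemize}
\item The part with $|\zeta|\le\lambda$ has $L^\infty_yL^2_{t,x}$ norm
$O(\lambda^{1/2})$.
\item The part with $|\zeta|>\lambda$ and $Z>L$ has $L^2$ norm $O(L^{-1/2})$.
\item The remaining part has $L^2$ norm $O(Lv_n/\lambda)$.
\end{itemize}
If $v_n=0$, then $q=0$. Otherwise choose $\lambda=v_n^{1/2}$ and
$L=v_n^{-1/3}$. As $v_n\lesssim1$, we obtain
\[
\|q\|_{L^2(|y|<R)}\lesssim R^{1/2}v_n^{1/6},
\]
where the norm is taken in space and time. Interpolation in $x$ with
$\|\partial_x^2q\|\lesssim1$ gives
$\|\partial_xq\|_{L^2(|y|<R)}\lesssim R^{1/4}v_n^{1/12}$. The Cauchy--Schwarz
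inequality finishes the proof.
\end{proof}

\subsection{Decay of the local energy}
Fix a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported
in $[-2,2]$. Let $\chi_R(r)=\chi(r/R)$ for $R\ge1$. By \eqref{eta}, $\eta$ is
uniformly bounded, so $X$ maps the support of $\chi_R$ into a strip
$|y|\lesssim R$. For integers $T\ge2$ set
\[
\bar v_T^2=\frac1T\int_{T-1}^{2T+1}\|V\|^2dt .
\]
Apply Proposition~\ref{node} on $J=[T,2T]$. Sum Lemma~\ref{local} over
$T\le n<2T$ and use Jensen's inequality. Adding the vertical energy, we get
\begin{equation}\label{locen}
\av{\int_\Omega\chi_Re}_{[T,2T]}\lesssim
R^{3/4}\bar v_T^{1/12}+\bar v_T+\frac{R^{1/2}}T .
\end{equation}

\emph{Proof of (i).} The hypothesis gives $\bar v_T\to0$. For fixed $R$, the
left side of \eqref{locen} therefore tends to zero. By a dyadic decomposition,
so does the average of $\int\chi_Re$ over $[0,T]$. Finally, \eqref{bx} and
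\eqref{eta} give
\[
\|(u,b)\|_{L^2(|y|<R)}^2\lesssim\int_\Omega\chi_{R'}e+\|V\|^2,\qquad
R'=R+1+\sup_t\|\eta\|_{L^\infty}.
\]
This proves (i).

\emph{Proof of (ii).} We may assume $9/10<\alpha<1$. Then we can choose $\gamma$
with $1-\alpha<\gamma<\alpha/9$. Let $R=T^\gamma$. Since
$\bar v_T=O(T^{-\alpha})$, the right side of \eqref{locen} tends to zero as
$T\to\infty$. On the other hand, \eqref{flux} and \eqref{preg} show that, for
$0\le t\le2T$,
\[
\int_\Omega\chi_Re(t)=\int_\Omega\chi_Re(0)+O\Big(\frac1R\int_0^{2T}\|V\|\,dt'\Big).
\]
The first term tends to $E$, and the error is at most a constant times
$T^{1-\alpha-\gamma}$. Hence $E=0$, and \eqref{L2} gives $(u,b)\equiv0$.
\hfill$\square$

\begin{remark}
Part (i) is false for the linearized system when $\beta$ has limits $\beta_\pm$
at $\pm\infty$ and is constant on no interval. To see this, fix a Fourier mode
$j\ne0$ and write $u=\partial_tY$, $b=\beta\partial_xY-\beta'Y^ye_1$, with
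$\dv Y=0$. Then \eqref{lin} becomes $\partial_t^2Y=-j^2\mathcal LY$, where
$\mathcal L=P\beta^2P$ and $P$ is the Leray projection.

The stream function $\psi\in H^1(\R)$ of an eigenvector with eigenvalue $\nu$
solves $((\beta^2-\nu)\psi')'=j^2(\beta^2-\nu)\psi$. The continuous function
$(\beta^2-\nu)\psi'$ vanishes wherever $\beta^2=\nu$, because $\psi'\in L^2$.
Testing with $\bar\psi$ on each component of the dense set $\{\beta^2\ne\nu\}$
gives $\psi=0$. Thus $\mathcal L$ has no eigenvalues, and by the RAGE theorem
$V\to0$ locally in time average.

For slowly varying cutoffs $\theta_R^\pm$ to $\{\pm y>R\}$, the operator norm of
$\theta_R^\pm(\mathcal L-\beta_\pm^2)$ tends to zero as $R\to\infty$. Data with
spectral support away from $\beta_\pm^2$ are dense. Hence the energy in
$\{|y|>R\}$ tends to zero as $R\to\infty$, uniformly in time. So in the linear
problem $\langle\|V\|^2\rangle_{[0,T]}\to0$, while no energy escapes.
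\end{remark}

\end{document}
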